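\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{prp}[dfn]{Proposition}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{que}[dfn]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Diameter perfect Lee codes of distance six in \(\Z^n\)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We settle Etzion's problem on diameter perfect Lee codes for minimum distance $6$, with no assumption of linearity or periodicity. Up to isometry there are exactly two such codes in dimensions $n\ge 3$: Minkowski's lattice in $\Z^3$ and a lift of the ternary Golay code to $\Z^{11}$.
\end{abstract}

\section{Introduction}

Perfect codes in the Lee metric are the translational tilings of $\Z^n$ by balls of the norm $|x|=|x_1|+\dots+|x_n|$. Golomb and Welch \cite{GW} constructed them for radius $1$ in every dimension and for every radius in dimensions $1$ and $2$, and conjectured that no other parameters occur. The first fifty years of work on this conjecture are surveyed in \cite{HK}. Leung and Zhou \cite{LZ} later excluded lattice tilings of radius $2$. All radii are the subject of two recent preprints of Chen, Huang and Luo, one on lattices \cite{CHL1} and one on arbitrary sets of centres \cite{CHL2}.

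A perfect code has odd minimum distance. Its counterpart for even distance is the {\bf diameter perfect code} of Ahlswede, Aydinian and Khachatrian \cite{AAK}. For distance $d=2r+2$ the ball is replaced by the {\it double ball}
\[
W_r=\{x\in\Z^n : |x|\le r \text{ or } |x-e_1|\le r\},
\]
which has diameter $d-1$. We call $C\subset\Z^n$ a {\it $DPL(n,d)$ code} if its points are at distance at least $d$ from each other and the sets $c+W_r$ $(c\in C)$ partition $\Z^n$. Such codes exist when $n\le 2$ or $d=4$, and Minkowski's densest lattice packing of octahedra gives a $DPL(3,6)$ code. Etzion \cite{E} asked the following.

\begin{que}\label{q}
For which $n\ge 3$ and $d>4$ is there a diameter perfect Lee code of distance $d$ in $\Z^n$?
\end{que}

Horak and AlBdaiwi \cite{HA} conjectured that $(n,d)=(3,6)$ is the only pair. Zhang and Ge \cite{ZG} disproved this with a $DPL(11,6)$ code. They also showed that, for $n\ge3$, a {\it lattice} $DPL(n,6)$ code exists only if $n=3$ or $n=11$.

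{\bf Codes that are not lattices.}
The lattice case does not decide Question \ref{q}. There are uncountably many $DPL(n,4)$ codes for each $n\ge3$ \cite{HA}, and in high dimensions a tile need not have any periodic tiling \cite{GT}. When $2n^2+1$ is a prime, Szegedy's theorem \cite{Sz} on tiles of prime size reduces the existence of a $DPL(n,6)$ code to the lattice case. To our knowledge the problem for general $n$ has remained open.

Let $D_n$ be the set of vectors in $\Z^n$ with even coordinate sum, let $\mathcal G\subset\Z_3^{11}$ be the ternary Golay code, and put
\[
\Lambda_3=\{x\in D_3: 19\mid x_1+7x_2+11x_3\},\qquad
\Lambda_{11}=\{x\in D_{11}: x \bmod 3\in\mathcal G\}.
\]
An {\it isometry} of $\Z^n$ is a signed permutation of the coordinates followed by a translation. We prove the following classification.

\begin{thm}\label{t1}
Let $n\ge3$. A set $C\subset\Z^n$ is a $DPL(n,6)$ code if and only if either $n=3$ and $C$ is isometric to $\Lambda_3$, or $n=11$ and $C$ is isometric to $\Lambda_{11}$.
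\end{thm}

In Section \ref{sec5} we deduce that for $n\notin\{1,2,3,11\}$ no code of distance $6$ even has the density of a $DPL(n,6)$ code. This covers the other usual definitions of diameter perfectness. Even distances $d\ge 8$ are not treated here.

The plan of the proof has a parallel in the work of Fallon, Kiss and Somlai on spectral sets in $\Z_p^2\times\Z_q^2$ \cite[Proposition 4.7 and Corollary 4.8]{FKS}. They show that a counting function is constant modulo a prime, use a size bound to leave it only two values, and then confront this structure with a second prime. Our primes are $3$ and $5$. Reducing the products $T_1T_2$ and $T_1T_4$ (defined below) modulo these primes and computing their second moments is the method of Leung and Zhou \cite{LZ} for lattices. Their proof, like that of Zhang and Ge \cite{ZG}, works in a finite quotient group, which an arbitrary code does not have. We replace the quotient by the dilation lemma for tilings and by averages over $\Z^n$; densities serve a similar purpose in \cite{HK}. For $n\equiv2\pmod 3$, where the Golay code occurs, we give a pointwise argument showing that the code is periodic.

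\section{Preliminaries and Notation}

Throughout, $n\ge3$ and
\[
m=2n,\qquad \mu=m-2,\qquad N=2n^2+1=\tfrac12m^2+1 .
\]
The number $N$ is prime to $10$, and it is prime to $3$ exactly when $3\mid n$.

\begin{dfn}
The points of $D_n$ are called {\it even} and the other points of $\Z^n$ {\it odd}. We write $E$ and $O$ for the indicator functions of the two classes. The $m$ elements of $T=\{\pm e_1,\dots,\pm e_n\}$ are called {\it directions}. Let
\[
F=\{x\in D_n: |x|\le2\},
\]
so that $|F|=N$.
\end{dfn}

\begin{dfn}
For $j\ge1$ and a function $h$ on $\Z^n$ let
\[
(T_jh)(x)=\sum_{s\in T}h(x+js),\qquad (F_jh)(x)=\sum_{\varphi\in F}h(x+j\varphi).
\]
\end{dfn}

These operators commute. For a prime $\ell$ we have $T_1^\ell\equiv T_\ell$ and $F_j^\ell\equiv F_{j\ell}\pmod\ell$ on integer valued functions. Counting the ways to write a vector as a sum of two directions gives
\begin{equation}\label{eqF}
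2F_j=T_j^2+T_{2j}-\mu .
\end{equation}

\begin{dfn}
Fix a translation invariant mean $\mathcal M$ on the bounded functions on $\Z^n$, for example an ultralimit of averages over growing cubes. Put $\av h=2N\mathcal M(h)$. The {\it mass} of a set $X$ is $\av{1_X}$, and {\it almost everywhere} (a.e.) means outside a set of mass $0$.
\end{dfn}

Thus $\av E=\av O=N$, and translation invariance gives $\av{h\cdot T_jh'}=\av{T_jh\cdot h'}$. If two bounded integer valued functions satisfy $h\ge h'$ and $\av h=\av{h'}$, then $h=h'$ a.e.

\begin{dfn}
For a code $C$ we write
\[
f=1_C,\qquad g_j=T_jf,\qquad u=T_1g_2,\qquad w=T_1g_3,\qquad v=T_1g_4 .
\]
\end{dfn}

\section{Useful lemmas}

We first restate the problem as a tiling of $D_n$.

\begin{lem}\label{lemred}
The $DPL(n,6)$ codes are exactly the translates of the sets $C\subset D_n$ with $C\oplus F=D_n$.
\end{lem}
\begin{proof}
We have $T\subset F+e_1$ and $T+e_1\subset F$, so $W_2=F\oplus\{0,e_1\}$. Also, $F-F$ is the set of even vectors of norm at most $4$. Hence $C\oplus F=D_n$ implies that $C$ is a $DPL(n,6)$ code.

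Conversely, let $C$ be a $DPL(n,6)$ code and put $B=C\oplus F$. Since $B\oplus\{0,e_1\}=\Z^n$, the set $B$ contains every second point of each line parallel to $e_1$. No two points of $B$ are adjacent: two points of the same translate of $F$ have the same parity, and adjacent points of different translates would give two codewords at distance at most $5$. So $B$ is one of the two parity classes.
\end{proof}

From now on $C\oplus F=D_n$, that is, $F_1f=E$. Then $\av f=1$, $\av{g_j}=m$ and $\av u=\av v=\av w=m^2$. The function $g_j$ is supported on the parity class of $j$. So $u$ and $v$ are supported on the odd points and $w$ on the even points.

The next statement is the dilation lemma (see \cite{Ti,Sz}). It plays the part of Galois conjugation in \cite{FKS}, and we recall the short proof.

\begin{lem}\label{lemdil}
If $\gcd(j,N)=1$, then $F_jf=E$.
\end{lem}
\begin{proof}
Suppose that $F_if=E$ and that $\ell\nmid N$ is a prime. Then
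\[
F_{i\ell}f\equiv F_i^\ell f=N^{\ell-1}E\equiv E\pmod\ell,
\]
so $F_{i\ell}f\ge E$. Applying $F_1$ to either side gives $NE$, hence equality holds everywhere. Now use induction on the number of prime factors of $j$.
\end{proof}

\begin{cor}\label{cordil}
Let $\gcd(j,N)=1$. Then
\begin{equation}\label{eqsq}
T_j^2f=2E+\mu f-g_{2j}.
\end{equation}
Moreover, no two codewords differ by $jz$ with $z$ even and $0<|z|\le4$. In particular $g_j\le1$.
\end{cor}
\begin{proof}
The identity follows from \eqref{eqF}. Such a vector $z$ is a difference of two distinct elements of $F$, so two codewords differing by $jz$ would give a point where $F_jf\ge2$.
\end{proof}

Applying $T_j$ to the case $j=1$ of \eqref{eqsq} we get, for every $j$,
\begin{equation}\label{eqT1sq}
T_1^2g_j=2m+\mu g_j-T_2g_j\quad\text{on the parity class of } j .
\end{equation}
For $j=2$ this combines with \eqref{eqsq} to give
\begin{equation}\label{eqTu}
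T_1u=(2m-2)E+\mu g_2-\mu f+g_4 .
\end{equation}

\begin{lem}\label{lemloc}
We have $w\ge g_2+g_4$ and $v\ge g_3$. On $C$ we have $g_2=g_4=w=0$. Where $g_1=1$ we have $u=1$ and $g_3=0$.
\end{lem}
\begin{proof}
For the inequalities, keep only the terms with $t=\pm s$ in the sums $\sum_{s,t\in T}f(x+3s+t)$ and $\sum_{s,t\in T}f(x+4s+t)$. The other claims hold because the minimum distance is at least $6$.
\end{proof}

\begin{lem}\label{lemcong}
The following congruences hold, the first and third on the odd points and the second on the even points:
\begin{align}
u+g_3&\equiv 2m+\mu g_1 &&\pmod 3,\label{c3}\\
w&\equiv 2m^2-2+\mu(\mu+1)f+\mu g_2-g_4 &&\pmod 3,\label{cw}\\
v+g_5&\equiv 2m^3-2m-2\mu u+\mu(\mu+1)g_1 &&\pmod 5.\label{c5}
\end{align}
\end{lem}
\begin{proof}
By \eqref{eqsq} we have $T_1^3f=2mO+\mu g_1-u$, and $T_1^3f\equiv g_3\pmod3$. This is \eqref{c3}. Applying $T_1$ to it and using \eqref{eqTu} and \eqref{eqsq} gives \eqref{cw}. Next, \eqref{eqTu} yields $T_1^2u=(2m-2)mO+\mu u-\mu g_1+v$. Therefore
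\[
T_1^5f=2m^3O+\mu T_1^3f-T_1^2u=(2m^3-2m)O+\mu(\mu+1)g_1-2\mu u-v ,
\]
and $T_1^5f\equiv g_5\pmod 5$.
\end{proof}

The size bounds that go with these congruences are second moments. Put $\lambda=\av{g_2g_4}$, and note that $0\le\lambda\le m$.

\begin{lem}\label{lemmom}
We have
\begin{gather*}
\av{u^2}=3m^2-4m+\lambda,\qquad \av{v^2}\le3m^2-3m,\\
\av{uv}=2m^2-m+\mu\lambda,\qquad \av{vg_1}=2m-\lambda,\qquad \av{vg_3}=\av{wg_4}.
\end{gather*}
If $3\mid n$, then also $\av{w^2}=3m^2-4m$.
\end{lem}
\begin{proof}
Let $\gcd(j,N)=1$, so that $g_j^2=g_j$. By \eqref{eqT1sq} and \eqref{eqsq}, and since $g_2f=0$,
\[
\av{(T_1g_j)^2}=\av{g_j\,T_1^2g_j}=2m^2+\mu m-\av{g_2\,T_j^2f}=3m^2-4m+\av{g_2g_{2j}} .
\]
For $j=2$ the last term is $\lambda$, and for $j=4$ it is at most $m$. For $j=3$ it vanishes, because no two codewords differ by $2(3s-t)$ with $s,t\in T$, by Corollary \ref{cordil}. In the same way
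\[
\av{uv}=\av{g_2\,T_1^2g_4}=2m^2+\mu\lambda-\av{g_4\,T_2^2f}=2m^2+\mu\lambda-(2m-m)
\]
and $\av{vg_1}=\av{g_4\,T_1^2f}=2m-\lambda$. Finally, $\av{vg_3}=\av{g_4\,T_1g_3}=\av{wg_4}$.
\end{proof}

\section{Diameter Perfect Implies Minkowski or Golay}

We prove the ``only if'' part of Theorem \ref{t1} separately for each residue of $n$ modulo $3$.

\medskip\noindent
\underline{{\bf Case 1:} $n\equiv1\pmod3$}\\
Here $m\ge8$, and \eqref{c3} says that $u+g_3\equiv1\pmod3$ on the odd points. The integer $(u-1)(u-4)$ is at least $-2$, and it is nonnegative when $u\equiv1\pmod 3$. So it is at least $-2g_3$ on the odd points. Taking means,
\[
-2m\le\av{u^2}-5m^2+4N=\lambda-4m+4\le4-3m .
\]
This gives $m\le4$, a contradiction.

\medskip\noindent
\underline{{\bf Case 2:} $n\equiv0\pmod3$}\\
Now $3\nmid N$, so $g_3\le1$. We begin by showing that $u$ takes only two values off two small sets. Put $A_1=\{g_1=1\}$ and $A_3=\{g_3=1\}$. These sets are disjoint and have mass $m$. Let $R_0$ and $R_3$ consist of the remaining odd points at which $u=0$ and $u=3$, respectively, and let $r_0$ and $r_3$ be their masses.

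\begin{prp}\label{prp2val}
Almost every odd point lies in $A_1\cup A_3\cup R_0\cup R_3$, and
\[
r_3=\tfrac13m^2-m,\qquad r_0=\tfrac16m^2-m+1 .
\]
Furthermore,
\begin{equation}\label{eqint}
\av{v1_{A_1}}=2m,\quad \av{v1_{A_3}}=3m,\quad \av{v1_{R_3}}=2r_3-m,\quad \av{v1_{R_0}}=2r_0-2 .
\end{equation}
\end{prp}
\begin{proof}
By \eqref{cw} we have $w\equiv1+2f+g_2-g_4\pmod3$ on the even points, and $w=g_2=g_4=0$ on $C$. Hence
\[
(w-1)(w-4)\ge4f-2|g_2-g_4|\quad\text{on the even points.}
\]
Over the even points the left side has mean $\av{w^2}-5m^2+4N=4-4m$, and the right side has mean $4-4m+4\lambda$. Therefore $\lambda=0$ and equality holds a.e. So at almost every point with $g_4=1$ we have $g_2=0$, $w\in\{2,3\}$ and $3\mid w$, that is, $w=3$. Lemma \ref{lemmom} now gives $\av{vg_1}=2m$ and $\av{vg_3}=3m$.

By \eqref{c3} we have $u\equiv g_1-g_3\pmod3$, so $u(u-3)\ge-2(g_1+g_3)$. Since $\lambda=0$, both sides have mean $-4m$, and they agree a.e. Thus, up to a set of mass $0$, we have $u=1$ on $A_1$, $u=2$ on $A_3$, and $u\in\{0,3\}$ on the other odd points. The equations $m+2m+3r_3=\av u=m^2$ and $2m+r_0+r_3=N$ determine $r_3$ and $r_0$. The last two formulas in \eqref{eqint} follow from $\av{uv}=2m^2-m$ and $\av v=m^2$.
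\end{proof}

We now bring in the second prime. Recall that $g_5\le1$ and $\av{g_5}=m$. By \eqref{c5}, the function $v+g_5$ has the following residues modulo $5$.
\[
\begin{array}{c|ccccc}
m \bmod 5&0&1&2&3&4\\\hline
\text{on }R_0&0&0&2&3&0\\
\text{on }R_3&2&1&2&2&3
\end{array}
\]

Suppose first that $m\not\equiv1\pmod5$. Then $v+g_5\ge2$ on $R_3$, while \eqref{eqint} gives
\[
\av{(v+g_5)1_{R_3}}=2r_3-m+\av{g_51_{R_3}}\le2r_3 .
\]
It follows that $v+g_5=2$ a.e.\ on $R_3$ and that $g_5=0$ a.e.\ off $R_3$. As $r_3>0$, this excludes $m\equiv4$. The inequality $\av{v1_{R_0}}<2r_0$ then excludes $m\equiv2$ and $m\equiv3$. So $m\equiv0\pmod5$, and \eqref{c5} shows that $v\equiv1\pmod5$ a.e.\ on $A_1$. Consequently, almost everywhere,
\[
\begin{array}{ll}
v^2\ge5v\ \text{ on }R_0,\quad & v^2=4-3g_5\ \text{ on }R_3,\\[2pt]
v^2\ge7v-6\ \text{ on }A_1,\quad & v^2\ge6v-9\ \text{ on }A_3 .
\end{array}
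\]
Adding the means, we obtain
\[
\av{v^2}\ge5(2r_0-2)+(4r_3-3m)+8m+9m=3m^2,
\]
which contradicts Lemma \ref{lemmom}.

Suppose next that $m\equiv1\pmod5$. The table shows that $v^2\ge5v-4g_5$ on $R_0$ and $v^2\ge7v-6-4g_5$ on $R_3$. On $A_1$ and $A_3$ we use $v^2\ge4v-4$ and $v^2\ge6v-9$. Then
\[
3m^2-3m\ge\av{v^2}\ge5(2r_0-2)+7(2r_3-m)-6r_3-4m+4m+9m=\tfrac{13}3m^2-16m .
\]
Hence $m\le9$, which leaves only $n=3$.

\begin{prp}\label{prp3}
If $n=3$, then $C$ is isometric to $\Lambda_3$.
\end{prp}
\begin{proof}
Here $N=19$. The first step is the usual argument for tiles of prime size \cite{Sz}. We have $F_{19}f\equiv F_1^{19}f\equiv0\pmod{19}$, and $1\le F_{19}f\le19$ on $C$. So $C+19F\subset C$. Since $F$ generates $D_3$, we may regard $f$ as a function on $D_3/19D_3\cong\Z_{19}^3$.

Group the Fourier expansion as $f=\frac1{19}+\sum_Lf_L$. Here $L$ runs over some points of the dual projective plane, and $f_L$ is a nonzero real function of mean $0$ that depends only on the value of a linear form $\ell=(\ell_1,\ell_2,\ell_3)$ representing $L$. Because $F_1f=1$, the character given by such an $\ell$ sums to zero over $F$. So $\ell$ maps $F$ bijectively onto $\Z_{19}$. With $p_k=\ell_1^k+\ell_2^k+\ell_3^k$ we get, in $\Z_{19}$,
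\[
0=\sum_{\varphi\in F}\ell(\varphi)^2=16p_2,\qquad
0=\sum_{\varphi\in F}\ell(\varphi)^4=28p_4+12p_2^2 .
\]
In particular every $L$ lies on the nondegenerate conic $p_2=0$.

For $0\ne z\in\Z_{19}^3$, the number of codewords on the line through $x$ parallel to $z$ is $1+19\sum f_L(x)$, summed over those $L$ that vanish at $z$. Choose $z$ so that the forms vanishing at $z$ make up the tangent to the conic at $L$. This shows that $19f_L$ is integer valued and at least $-1$. Being nonzero of mean $0$, it takes the value $-1$. If two points $L\ne L'$ occurred, we could choose $z$ so that both vanish at $z$, and $x$ with $19f_L(x)=19f_{L'}(x)=-1$. No third point of the conic is collinear with $L$ and $L'$, so the line through $x$ would contain $-1$ codewords, which is absurd.

Hence only one $L$ occurs, and $C$ is a coset of the kernel of $\ell$. Since $p_2=p_4=0$, the squares $\ell_i^2$ are the three roots of a polynomial $X^3-c$ with $c\neq0$. The cube roots of unity in $\Z_{19}$ are $1,7,11$. So $\ell$ equals $(1,7,11)$ up to a scalar, signs and order.
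\end{proof}

\subsection{Case 3: $n\equiv2\pmod3$}

This case contains the Golay code, for which $g_3$ takes the value $m$. We show that this behaviour is forced.

Put $b=g_3$ and $y=u+g_1-2O$. By Lemma \ref{lemloc} we have $y=b=0$ on the points adjacent to $C$, and $y=u-2$ on the other odd points. Congruence \eqref{c3} says that $3\mid y+b$. As $y\ge-2$, it follows that
\begin{equation}\label{eqpos}
y+b\in\{0,3,6,\dots\}.
\end{equation}
From \eqref{eqTu} and \eqref{eqsq} we get
\begin{equation}\label{eqTy}
T_1y=(m-3)g_2+g_4,\qquad T_1(y+b)=w+(m-3)g_2+g_4 .
\end{equation}

Let $x$ be an odd point with $g_1(x)=0$. The number $u(x)$ counts the codewords $x+2\sigma+t$ with $\sigma,t\in T$. For $b(x)$ of them $t=\sigma$, and for the others $t\perp\sigma$. Let $a(x)=u(x)-b(x)$ be the number of the latter. Two of these codewords cannot use a common direction, since they would then be at distance at most $4$. Hence
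\begin{equation}\label{eqab}
2a(x)+b(x)\le m .
\end{equation}

\subsubsection{A local bound}

\begin{lem}\label{lemy4}
If $x$ is odd and $b(x)<m$, then $y(x)\le4$.
\end{lem}
\begin{proof}
We may assume that $g_1(x)=0$. Write $a,b,u,y$ for the values at $x$, and let
\[
U=\{t\in T: g_2(x+t)=1\},\qquad k=|T\setminus U|=m-u=m-a-b .
\]
By \eqref{eqab} we have $k\ge a$. Also $k>0$, since $k=0$ would give $a=0$ and $b=m$. By \eqref{eqT1sq},
\begin{equation}\label{eqsumw}
\sum_{s\in T}w(x+s)=2m+\mu b-(T_2g_3)(x).
\end{equation}

Every neighbour of $x$ has $w\ge b$, because $w=T_1g_3$. If $x+2\sigma+t\in C$ with $t\perp\sigma$, then $t\in U$, and $x+t-\sigma$ is a neighbour of $x+t$, different from $x$, at which $g_3\ge1$. So $w(x+t)\ge b+1$ for $a$ elements $t$ of $U$. Thus the terms of \eqref{eqsumw} with $s\in U$ add up to at least $ub+a$.

For $s\notin U$, \eqref{eqpos} and \eqref{eqTy} give
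\begin{equation}\label{eqnb}
y+b\le w(x+s)+g_4(x+s)\le w(x+s)+1 .
\end{equation}
Summing over these $s$ we obtain $k(y+b)\le2m+\mu b-ub-a+k$. Substituting $u+k=m$ and $m=k+a+b$, this becomes
\[
ky\le2m-2b-a+k=3k+a\le4k . \qedhere
\]
\end{proof}

\begin{lem}\label{lemy0}
If $x$ is odd and $b(x)=0$, then $y(x)=0$.
\end{lem}
\begin{proof}
Suppose not. Then $g_1(x)=0$, and $y(x)=3$ by \eqref{eqpos} and Lemma \ref{lemy4}. So $a(x)=5$. Write the five corresponding codewords as $x+2\sigma+t_\sigma$ with $\sigma\in S$, where $|S|=5$. In the notation of the previous proof, $U=\{t_\sigma:\sigma\in S\}$.

For $s\notin U$ we have $w(x+s)\ge2$ by \eqref{eqnb}, with equality only if $g_4(x+s)=1$. For $s\in U$ we also have $w(x+s)\ge2$. Indeed, at this point $w\ge g_2+g_4\ge1$, and $3\mid w+g_2+g_4$ by \eqref{cw}. Comparing with \eqref{eqsumw} we conclude that
\[
w(x+s)=2\ \ (s\in T),\qquad (T_2g_3)(x)=0,\qquad g_4(x+s)=1\ \ (s\notin U).
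\]

For each $\sigma\in T$ the point $x+3\sigma$ is even, so there is a unique $\varphi(\sigma)\in F$ with $x+3\sigma+\varphi(\sigma)\in C$. We have $\varphi(\sigma)\ne0$ because $b(x)=0$, and $\varphi(\sigma)$ is not twice a direction because $(T_2g_3)(x)=0$. So $\varphi(\sigma)$ is a sum of two orthogonal directions. The number of $\sigma$ for which $s$ is one of these two summands is $w(x+s)$. Therefore
\begin{equation}\label{eqzero}
\sum_{\sigma\in T}\varphi(\sigma)=\sum_{s\in T}w(x+s)\,s=0 .
\end{equation}

We compute the same sum in a second way. For $\sigma\in S$ we have $\varphi(\sigma)=t_\sigma-\sigma$. For $s\notin U$ there is a direction $\sigma_s$ with $x+s+4\sigma_s\in C$, and then $\varphi(\sigma_s)=s+\sigma_s$. This shows that $s\mapsto\sigma_s$ is injective. Also $\sigma_s\notin S$, because $t_\sigma-\sigma=s+\sigma$ would force $t_\sigma=\sigma$. Hence $s\mapsto\sigma_s$ is a bijection from $T\setminus U$ to $T\setminus S$, and
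\[
\sum_{\sigma\in T}\varphi(\sigma)=\sum_{t\in U}t-\sum_{\sigma\in S}\sigma+\sum_{s\notin U}s+\sum_{\sigma\notin S}\sigma=-2\sum_{\sigma\in S}\sigma .
\]
A sum of five directions is an odd vector, so it is nonzero. This contradicts \eqref{eqzero}.
\end{proof}

\begin{cor}\label{corloc}
Let $x$ be odd with $g_1(x)=0$ and $b(x)<m$. Then $y(x)\le2b(x)$ and $y(x)+2a(x)\le12$.
\end{cor}
\begin{proof}
By \eqref{eqpos} and the two lemmas, $y=0$ if $b=0$, $y\le2$ if $b=1$, and $y\le4$ if $b\ge2$. Both claims follow, since $y+2a=3y+4-2b$.
\end{proof}

\subsubsection{Periodicity}

\begin{lem}\label{lem5}
We have $n\ne5$.
\end{lem}
\begin{proof}
Let $n=5$, so that $m=10$ and $N=51$. Then \eqref{c5} reads $v+g_5\equiv4u+2g_1\pmod5$. On the set $\{g_1=1\}$, which has mass $10$, we get $v+g_5\ge1$. The set $\{g_3\ge1\}$ is disjoint from it, has mass at most $10$, and contributes at least $\av{g_3}=10$ to $\av v$. The remaining odd points have mass at least $31$. On them $u=2$ by Lemma \ref{lemy0}, so $v+g_5\ge3$. Altogether $110=\av{v+g_5}\ge10+10+93$, a contradiction.
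\end{proof}

Thus $m\ge16$.

\begin{prp}\label{prpper}
The code $C$ is invariant under $3D_n$.
\end{prp}
\begin{proof}
Fix $c\in C$. Let $J=\{\sigma\in T: b(c+3\sigma)=m\}$ and $j=|J|$. By \eqref{eqsq} we have $(T_2g_2)(c)=m$. Since $c+6\sigma\in C$ for $\sigma\in J$, we also have $(T_2g_4)(c)\ge j$. Applying $T_2$ to the first identity in \eqref{eqTy} therefore gives
\begin{equation}\label{eqlow}
\sum_{s,t\in T}y(c+2s+t)\ge m(m-3)+j .
\end{equation}

We bound the left side from above. The terms with $t=-s$ vanish. If $t\ne-s$, then the point $c+2s+t$ is at distance $3$ from $c$, so $g_1=0$ there. If $t\perp s$, then this point has $a\ge1$, hence $b<m$ by \eqref{eqab}, and so $y\le2b$ by Corollary \ref{corloc}. Because $T_1T_2g_3=T_3u$, we have
\[
\sum_{s,t\in T}b(c+2s+t)=\sum_{\sigma\in T}u(c+3\sigma).
\]
Removing the terms with $t=\pm s$ leaves
\[
\sum_{t\perp s}b(c+2s+t)=\sum_{\sigma\in T}a(c+3\sigma).
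\]
So the left side of \eqref{eqlow} is at most $\sum_{\sigma\in T}(y+2a)(c+3\sigma)$. In this sum a term with $\sigma\in J$ equals $m-2$, and every other term is at most $12$ by Corollary \ref{corloc}. Hence
\[
m(m-3)+j\le j(m-2)+12(m-j),
\]
that is, $(m-j)(m-15)\le0$. As $m\ge16$, we get $j=m$. This says that $c+3\sigma+3\sigma'\in C$ for all $\sigma,\sigma'\in T$, and the vectors $3\sigma+3\sigma'$ generate $3D_n$.
\end{proof}

Reduction modulo $3$ identifies $D_n/3D_n$ with $\Z_3^n$, and it maps $F$ bijectively onto the Hamming ball of radius $2$. By Proposition \ref{prpper}, $C$ is therefore the preimage in $D_n$ of a perfect $2$-error-correcting code in $\Z_3^n$.

We use two classical results, both valid without linearity. A perfect $2$-error-correcting ternary code of length $n\ge3$ has $n=11$ \cite{vL}. Every such code of length $11$ is obtained from $\mathcal G$ by permuting the coordinates and the symbols in each coordinate \cite{DG}. A permutation of $\Z_3$ has the form $z\mapsto\pm z+z_0$, and every vector of $\Z_3^{11}$ has an even lift. So this equivalence lifts to an isometry of $\Z^{11}$ that preserves $D_{11}$. Hence $C$ is isometric to $\Lambda_{11}$. This completes Case 3 and the ``only if'' part of Theorem \ref{t1}.

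\section{Existence direction}\label{sec5}

Both examples are known \cite{E,ZG}, and we verify them for completeness. Isometries preserve the parity classes, up to swapping them, and signed permutations preserve $F$. So by Lemma \ref{lemred} it is enough to check that $\Lambda_n\oplus F=D_n$.

\medskip\noindent
\underline{{\bf Case 1:} $n=3$}\\
Modulo $19$, the form $x_1+7x_2+11x_3$ takes the values $2,-5,3$ at $2e_1,2e_2,2e_3$. At $e_1\pm e_2$, $e_1\pm e_3$ and $e_2\pm e_3$ it takes the values $8,-6,-7,9,-1,-4$. Up to sign these are $1,\dots,9$, so the form maps $F$ bijectively onto $\Z_{19}$.

\medskip\noindent
\underline{{\bf Case 2:} $n=11$}\\
Reduction modulo $3$ maps $F$ bijectively onto the Hamming ball of radius $2$, and the translates of this ball by $\mathcal G$ partition $\Z_3^{11}$.

\medskip
This proves Theorem \ref{t1}. In dimensions $1$ and $2$ the lattices $6\Z$ and $3D_2$ are $DPL(n,6)$ codes.

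Diameter perfect codes are sometimes defined as codes of distance $d$ that are transversals of a tiling by double balls \cite{HA}, or as codes in $\Z_q^n$ that meet the code--anticode bound \cite{E}. For $d=6$ and $q\ge6$ both definitions give a code in $\Z^n$ of density $1/|W_2|=1/(4n^2+2)$. They are therefore covered by the following statement.

\begin{cor}
There is a set in $\Z^n$ with minimum Lee distance at least $6$ and upper density $1/(4n^2+2)$ if and only if $n\in\{1,2,3,11\}$.
\end{cor}
\begin{proof}
The examples above give one implication. Conversely, let $C$ be such a set. The sets $c+W_2$ $(c\in C)$ are disjoint, so their union has upper density $1$ and hence contains arbitrarily large cubes. Translate $C$ so that these cubes are centred at the origin, and pass to a pointwise convergent subsequence. The limit is a $DPL(n,6)$ code, and Theorem \ref{t1} applies.
\end{proof}

\end{document}
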